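\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\load}{load}

\title{A Short Proof that the Minimum-Weight Triangulation LP\\ has Constant Integrality Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yousefi and Young proved that the linear program of Dantzig, Hoffman, and Hu for minimum-weight triangulation (MWT) has constant integrality gap. Their proof rests on Levcopoulos and Krznaric's analysis of the quasi-greedy convex partition. We give a short, elementary proof that uses no earlier result on MWT. We insert edges greedily, ordered by the finest grid in which their endpoints lie in equal or neighboring cells, and charge the long edges of the result directly to the long triangles of any fractional solution.
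\end{abstract}

\section{Introduction}

A minimum-weight triangulation (MWT) of a planar point set is a triangulation of least total edge length. Computing one is NP-hard \cite{MR}, although there is a quasi-polynomial-time approximation scheme \cite{RS}. In polynomial time, Plaisted and Hong achieved approximation ratio $O(\log n)$ \cite{PH}, and Levcopoulos and Krznaric achieved the first constant ratio \cite{LK}. Raghvendra and Wessels reduced the constant to 21, or 14 in expectation \cite{RW}. Azizeddin, Mahmoudkhan, and Mohammadkhani recently reduced it to 4.575 \cite{AMM}.

\paragraph{The linear program.}
Let $V$ be a finite set of points in the plane, not all on one line. A triangle with corners in $V$ is \emph{empty} if it contains no other point of $V$, even on its boundary. Let $\triangle$ be the set of non-degenerate empty triangles, and let $R$ be the convex hull of $V$ with the sides of these triangles removed. The linear program (LP) of Dantzig et al.\ \cite{DHH}, in the form of \cite{DHSS,YY}, is
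\begin{equation}\label{eq:LP}
\text{minimize } c(X)=\sum_{t\in\triangle}c(t)X_t
\quad\text{subject to}\quad X\ge 0,\qquad
\sum_{t\ni p}X_t=1\ \text{ for all } p\in R .
\end{equation}
A side of $t$ contributes its full length to $c(t)$ if it lies on the boundary of the hull, and half its length otherwise. Thus the incidence vector of a triangulation costs exactly its total edge length. A feasible $X$ is a \emph{fractional triangulation}, and $X_t$ is the \emph{weight} of $t$.

\paragraph{The previous proof.}
The main theorem of Yousefi and Young \cite[Thm.~2.1]{YY} is that LP~\eqref{eq:LP} has constant integrality gap. They fix a convex partition of $V$, decompose $X$ into layers over each face, slide the triangles of each layer into the face, and round using the integrality of the LP for polygons. To bound the cost they need a partition whose edges are both ``sensitive'' and short in total. They take it from \cite{LK}, where its analysis is the main difficulty, and compare it with $X$ through a further theorem of Plaisted and Hong \cite{PH}. We know of no other proof. (Their second result, on MWT heuristics, is independent of the first and is not revisited here.)

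\paragraph{Multiscale algorithms.}
The work closest to ours is that of Raghvendra and Wessels \cite{RW}. They assign levels to edges using adjacency in nested grids, keep a maximal plane graph at each level, and compare edge counts level by level. We take this framework from them. Between greedy phases, their algorithm also triangulates selected chains along the face boundaries, and their analysis needs a topological argument based on Euler's formula. The algorithm of \cite{AMM} has the same structure, with disks in place of grids. Both guarantees are stated relative to the best integer triangulation.

\paragraph{New result: a direct proof.}
We show that, when the grids are staggered instead of nested, the greedy phases alone suffice, and the result is within a constant factor of the LP. The proof looks at one grid cell at a time. If a vertex still lacks an edge at some level, then it faces an empty sector of its cell. If that sector is wide, $X$ must put a unit of weight on long triangles at the vertex. If it is narrow, $X$ must put a unit of weight on long triangles with a corner in the cell, and the cell has at most four such vertices. These claims need the vertex to be well inside its cell, which the staggering guarantees at one of any three consecutive levels.

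No convex partition is needed, nor integrality for polygons, nor any description of the faces of the intermediate graphs. We do not assume general position.

\paragraph{Remarks.}
Several steps have antecedents. Lemma~\ref{lem:central} is a variant of the familiar shifting argument for grids (see, e.g., Chan \cite{Chan}). The wide case reflects the lower bound by stars in \cite{PH} and its fractional version in \cite{YY}. The walk in Lemma~\ref{lem:narrow} is related to the way \cite{YY} glues triangles of $X$ across shared sides. The two visibility arguments in Lemma~\ref{lem:sector} are the textbook ways of finding a diagonal in a polygon.

Our triangulation does not depend on $X$ and can be computed in polynomial time. It resembles the ordinary greedy triangulation, which orders edges by Euclidean length and has worst-case ratio $\Theta(\sqrt n)$ \cite{LK}. Only the order differs.

The proof bounds the number of long edges at every scale separately. Integrating inequality~\eqref{eq:tail} against $q\ell^{q-1}\,d\ell$ therefore shows that the gap is also constant for edge costs $|e|^q$, for each fixed $q>0$. This is a case of the conjecture in \cite{YY} about other cost functions.

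\paragraph{Open problems.}
Our constant is explicit but large. We have not optimized it, and we do not claim that it improves on the bound $54(\lambda+1)$ of \cite{YY}, where $\lambda$ is a large constant from \cite{LK}. The known lower bound on the gap is only slightly above 1 (see \cite{YY}). Do the sharper edge counts of \cite{RW,AMM} hold against fractional triangulations?

\begin{definition}
The points of $V$ are \emph{vertices}. A \emph{potential edge} is a segment that joins two vertices and contains no third. Two distinct potential edges \emph{cross} if their relative interiors meet. They cannot overlap along a segment, so every crossing is transversal.

A \emph{plane graph} is a set of pairwise non-crossing potential edges. A maximal plane graph is a triangulation, and a plane graph with $m$ non-isolated vertices has at most $3m$ edges. Given a plane graph $G$, a vertex $v$ \emph{sees} a point $z$ if the open segment $vz$ meets no vertex and no edge of $G$.

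We write $\|G\|$ for the total length of $G$, and $\diam(t)$ for the length of the longest side of a triangle $t$. Since $c(t)$ is at least half the perimeter of $t$, we have $c(t)\ge\diam(t)$.
\end{definition}

\section{A greedy triangulation bounds the gap}

\begin{theorem}\label{thm:gap}
Every instance $V$ has a triangulation $T$ such that $\|T\|\le 10^6\,c(X)$ for every fractional triangulation $X$. In particular, LP~\eqref{eq:LP} has constant integrality gap.
\end{theorem}

The proof has two parts. Part (i) constructs $T$ level by level and finds an empty sector at each vertex that is not yet finished. Part (ii) uses these sectors to charge the unfinished vertices to $X$.

\subsection{Part (i) --- the triangulation and its empty sectors}

\begin{definition}[levels]
For each integer $j$, \emph{grid $j$} partitions the plane into half-open axis-parallel squares, called \emph{cells}, of side $2^j$, \emph{centered} at the points of $2^j\mathbb Z^2$. Two vertices are \emph{$j$-close} if they lie in a common $2\times2$ block of cells of grid $j$. The \emph{level} of a potential edge is the least $j$ for which its endpoints are $j$-close.
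\end{definition}

Vertices that are $j$-close differ by less than $2^{j+1}$ in each coordinate, so they are also $(j+1)$-close. Hence an edge has level at most $j$ exactly when its endpoints are $j$-close.

To construct $T$, scan the potential edges in order of nondecreasing level, breaking ties arbitrarily, and keep each edge that crosses no edge already kept. The result is a maximal plane graph, hence a triangulation. Let $G_j$ consist of the edges of $T$ of level at most $j$. By construction,
\begin{equation}\label{eq:max}
\text{\emph{a potential edge with $j$-close endpoints that crosses no edge of $G_j$ is in $G_j$.}}
\end{equation}

Call a vertex \emph{unfinished} at level $j$ if it is an endpoint of an edge of $T\setminus G_j$. Call it \emph{central} at level $j$ if it is at distance at least $2^j/10$ from every line of grid $j$.

\begin{lemma}\label{lem:central}
Every vertex is central at one or more of any three consecutive levels.
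\end{lemma}

\begin{proof}
Let $i<k\le i+2$. The vertical lines of grid $i$ lie at odd multiples of $2^{i-1}$, and those of grid $k$ lie at multiples of $2^i$. The two families are therefore at least $2^{i-1}\ge(2^i+2^k)/10$ apart. So a vertex is too near a vertical line at no more than one of the three levels. The same holds for horizontal lines, which leaves a level at which the vertex is central.
\end{proof}

\begin{definition}[sector]
For each vertex $v$ that is unfinished at level $j$, fix an edge $vu\in T\setminus G_j$. Remove from the plane the point $v$ and the rays from $v$ along its edges in $G_j$. The \emph{sector} of $v$ is the remaining component that contains $u$. It is \emph{narrow} if its angle is less than $\pi$, and \emph{wide} otherwise. (It is wide, with angle $2\pi$, if $v$ has at most one edge in $G_j$.)
\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1]
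\begin{scope}
  \begin{scope}
    \clip (-.5,-.5) rectangle (.5,.5);
    \fill[gray!35] (0,0)--(-1.5,-.75)--(-1.5,1.5)--(1.5,1.5)--(1.5,-1)--cycle;
  \end{scope}
  \foreach \k in {-1.5,-.5,.5,1.5}{\draw[gray] (\k,-1.5)--(\k,1.5) (-1.5,\k)--(1.5,\k);}
  \draw[thick] (-.4,-.2)--(0,0)--(1.2,-.8);
  \draw[dashed] (0,0)--(.7,1.85);
  \fill (0,0) circle (1.3pt) node[below]{$v$};
  \fill (-.4,-.2) circle (1.3pt);
  \fill (1.2,-.8) circle (1.3pt);
  \fill (.7,1.85) circle (1.3pt) node[right]{$u$};
\end{scope}
\begin{scope}[xshift=5cm]
  \begin{scope}
    \clip (-.5,-.5) rectangle (.5,.5);
    \fill[gray!35] (-.1,-.15)--(-1.1,.7)--(-1.1,1.5)--(1.2,1.5)--(1.2,.3)--cycle;
  \end{scope}
  \foreach \k in {-1.5,-.5,.5,1.5}{\draw[gray] (\k,-1.5)--(\k,1.5) (-1.5,\k)--(1.5,\k);}
  \draw[thick] (-1.1,.7)--(-.1,-.15)--(1.2,.3);
  \draw[dashed] (-.1,-.15)--(.3,1.85);
  \fill (-.1,-.15) circle (1.3pt) node[below]{$v$};
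  \fill (-1.1,.7) circle (1.3pt) node[above]{$a$};
  \fill (1.2,.3) circle (1.3pt) node[below]{$b$};
  \fill (.3,1.85) circle (1.3pt) node[right]{$u$};
\end{scope}
\end{tikzpicture}
\caption{A wide sector and a narrow sector. Solid edges are in $G_j$. The shaded part of the middle cell is empty.}
\end{figure}

\begin{lemma}[sectors are empty]\label{lem:sector}
Let $v$ be unfinished at level $j$, with sector $S$ and cell $Q$.
\begin{enumerate}
\item[(a)] $S\cap Q$ contains no vertex and no point of an edge of $G_j$.
\item[(b)] If $S$ is narrow and bounded by the edges $va,vb\in G_j$, then $a$ and $b$ are not $j$-close.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N$ be the $3\times3$ block of cells around $Q$. It is convex, and the vertices in it are those that are $j$-close to $v$. No edge of $G_j$ at $v$ enters $S$, so by~\eqref{eq:max}, with visibility taken in $G_j$,
\begin{equation}\label{eq:blind}
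\text{\emph{$v$ sees no vertex in $S\cap N$.}}
\end{equation}

(a) Suppose $z\in S\cap Q$ is a vertex or lies on an edge of $G_j$. Passing to the first such point on the segment from $v$ to $z$, we may assume that $v$ sees $z$. By~\eqref{eq:blind}, $z$ is not a vertex, so it is interior to an edge $e\in G_j$ transversal to $vz$. This edge lies in a $2\times 2$ block and meets $Q$, so $e\subseteq N$.

Slide a point $p$ along $e$, starting at $z$, so that the ray $vp$ turns within $S$ toward $u$. Stop as soon as the segment $vp$ contains a vertex other than $v$. This happens no later than when $p$ reaches an end of $e$. It also happens no later than when the ray reaches $u$, because $vu$ does not cross $e$.

Let $w$ be the vertex on the final segment $vp$ that is nearest to $v$, other than $v$ itself. Then $w\in S\cap N$. An edge of $G_j$ crossing $vw$ would enter the swept triangle $vzp$. It could not end there, as that triangle has no vertex off the side $vp$, and it could not leave across $vz$ or across $e$. So $v$ sees $w$, contradicting~\eqref{eq:blind}.

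(b) Let $D\subseteq N$ be the closed triangle $vab$. An edge of $G_j$ that meets the interior of $D$ cannot cross $va$ or $vb$, and cannot end at $v$.

Suppose $D$ contains vertices besides its corners, and let $w$ be one of them that is farthest from the line $ab$. Then $w\in S\cap N$, and the open segment $vw$ contains no vertex. If an edge of $G_j$ crossed $vw$, we could follow it, in a direction that does not approach the line $ab$, to a vertex of $D\setminus\{v\}$ farther from that line than $w$. So $v$ sees $w$, contradicting~\eqref{eq:blind}.

Thus $D$ is empty. Then $ab$ is a potential edge, and no edge of $G_j$ crosses it, since such an edge could neither end in $D$ nor leave $D$. If $a$ and $b$ were $j$-close, \eqref{eq:max} would give $ab\in T$. But $u\in S\setminus D$, so the edge $vu\in T$ crosses $ab$, a contradiction.
\end{proof}

\subsection{Part (ii) --- charging the unfinished vertices to $X$}

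Fix a fractional triangulation $X$. From here on, ``triangle'' means a member of $\triangle$. For $r>0$ let
\[
L(r)=\sum_{t:\ \diam(t)>r}X_t,
\qquad\text{so that}\qquad
\int_0^\infty L(r)\,dr=\sum_t X_t\diam(t)\le c(X).
\]

For the next three lemmas, fix a level $j$ and put $s=2^j$ and $r=s/256$. Call a triangle $t$ \emph{long} if $\diam(t)>r$, and \emph{short} otherwise. For a set $A$ in the plane, let $\load(A)$ be the total weight of the long triangles that have a corner in $A$. Call a vertex \emph{wide} or \emph{narrow} if it is central and unfinished at level $j$ and its sector is wide or narrow, respectively.

\begin{lemma}\label{lem:wide}
If $v$ is wide, then $\load(\{v\})\ge1$.
\end{lemma}

\begin{proof}
The sector of $v$ contains an open half-plane $H$ that contains $u$ and has $v$ on its boundary. Since the segment $vu$ lies in the hull, $H\cap R$ has points arbitrarily near $v$. Choose such a point $p$ so near that every triangle containing $p$ contains $v$, and hence has $v$ as a corner. These triangles have total weight 1. Each has another corner in $H$. By Lemma~\ref{lem:sector}(a) that corner is outside the cell of $v$, and so is at distance at least $s/10>r$ from $v$. Hence all these triangles are long.
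\end{proof}

Now let $v$ be narrow, with sector bounded by $va$ and $vb$. Both $a$ and $b$ are $j$-close to $v$, but by Lemma~\ref{lem:sector}(b) they are not $j$-close to each other. So they lie on opposite sides of the column of cells containing $v$, or on opposite sides of its row. In the first case the path $avb$ runs across the whole column, and within the column the sector is everything above the path or everything below it. We say that $v$ \emph{faces} up or down accordingly. Otherwise, in the same way, $v$ faces left or right.

\begin{lemma}\label{lem:four}
Each cell contains at most four narrow vertices.
\end{lemma}

\begin{proof}
By symmetry it suffices to show that two vertices $v\neq v'$ in one cell cannot both face up. Suppose they do. By Lemma~\ref{lem:sector}(a), $v'$ is on or below the path $avb$, and $v$ is on or below the corresponding path $a'v'b'$. By the intermediate value theorem, the two paths meet within the column. But edges of $G_j$ meet only at common endpoints, and within the column the only vertex of the first path is $v$ and the only vertex of the second is $v'$.
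\end{proof}

\begin{lemma}\label{lem:narrow}
If a cell $Q$ contains a narrow vertex, then $\load(Q)\ge1$.
\end{lemma}

\begin{proof}
Let $v$ be the vertex and $S$ its sector. By symmetry assume that $v$ faces up, and take coordinates with origin $v$. Each of $a$ and $b$ has $|x|\ge s/10$ and $|y|<2s$, so $S$ contains the cone $y>20|x|$. The point $z=(0,s/12)$ is at distance $s/(12\sqrt{401})>r$ from the boundary of this cone. Also $s/12+r<s/10$. Hence the closed disk of radius $r$ about $z$ lies in $S\cap Q$, and all points within distance $r$ of the segment $vz$ lie in $Q$.

Move $z$ slightly, preserving these two properties, so that $z$ lies on no potential edge and the segment $vz$ contains no crossing of two potential edges and overlaps none. By Lemma~\ref{lem:sector}(a) the disk contains no vertex, so \emph{no short triangle contains $z$}.

Walk a point $p$ from $v$ to $z$. Let $g$ be the total weight of the short triangles that currently contain $p$. Let $h$ be the total weight of the long triangles, with a corner in $Q$, that $p$ has entered so far. We claim that $g+h\ge1$ whenever $p$ is on no potential edge.

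Just after leaving $v$, the point $p$ is in $R$, because it is inside the triangle $vab$. The triangles containing it have total weight 1 and have the corner $v\in Q$, so the claim holds at the start.

Afterwards, $g$ can decrease only when $p$ crosses a side $e$ of a short triangle. Then $|e|\le r$, so both endpoints of $e$ are in $Q$. The edge $e$ is not on the boundary of the hull: otherwise nothing would cross it, so it would be in $G_j$ by~\eqref{eq:max}, contrary to Lemma~\ref{lem:sector}(a). Thus the total weight covering $p$ is 1 both before and after the crossing. So $g$ drops by at most the weight of the long triangles that $p$ enters across $e$. These have $e$ as a side, hence have a corner in $Q$, and by convexity $p$ has not been in them before. So $h$ rises by at least as much as $g$ drops, which proves the claim.

At $z$ we have $g=0$, and therefore $\load(Q)\ge h\ge1$.
\end{proof}

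We can now finish the proof of Theorem~\ref{thm:gap}. A triangle has three corners, so the loads of pairwise disjoint sets sum to at most $3L(r)$. By Lemma~\ref{lem:wide}, there are at most $3L(r)$ wide vertices. By Lemmas~\ref{lem:four} and~\ref{lem:narrow}, there are at most $4\cdot3L(r)$ narrow ones. So, for every $j$, the number $n_j$ of vertices that are central and unfinished at level $j$ satisfies
\begin{equation}\label{eq:nj}
n_j\le 15\,L(2^{j-8}).
\end{equation}

Given $\ell>0$, choose $j$ with $3\cdot2^j\le\ell<6\cdot2^j$. Let $U_j$ be the set of vertices unfinished at level $j$. They are unfinished at all lower levels too. Then
\begin{align}
\#\{e\in T:|e|>\ell\}
&\le |T\setminus G_j| &&\text{as edges of $G_j$ are shorter than $2\sqrt2\cdot2^j$}\notag\\
&\le 3\,|U_j| &&\text{as $T\setminus G_j$ is a plane graph on $U_j$}\notag\\
&\le 3\,(n_j+n_{j-1}+n_{j-2}) &&\text{by Lemma~\ref{lem:central}}\notag\\
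&\le 135\,L(2^{j-10}) &&\text{by~\eqref{eq:nj}, as $L$ is nonincreasing}\notag\\
&\le 135\,L(\ell/6144) &&\text{by the choice of $j$.}\label{eq:tail}
\end{align}
Integrating over $\ell$ gives
\[
\|T\|=\int_0^\infty\#\{e\in T:|e|>\ell\}\,d\ell
\;\le\;135\cdot6144\int_0^\infty L(r)\,dr
\;\le\;10^6\,c(X).
\]
This proves Theorem~\ref{thm:gap}.\qed

\end{document}
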